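# Littlewood-type problems by repeated halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of a theorem of Bugeaud and Moshchevitin: if $\alpha$ is badly approximable, then the real numbers $\beta$ with
$$\liminf_{q\to+\infty}\, q\,(\log q)^2\,\|q\alpha\|\,\|q\beta\|>0$$
form a set of Hausdorff dimension one. Hence the pairs $(\alpha,\beta)$ with this property form a set of dimension two. The proof halves an interval repeatedly, keeping each time the half on which a certain function has the smaller mean. A single inequality gives both the existence of $\beta$ and the dimension.

## 1. Introduction

Write $\|x\|$ for the distance from $x$ to $\mathbf Z$. Littlewood asked whether all real numbers $\alpha,\beta$ satisfy
$$\inf_{q\ge1}\, q\,\|q\alpha\|\,\|q\beta\|=0 .$$
In a counterexample, both numbers would lie in
$$\mathbf{Bad}=\{\alpha\in\mathbf R:\ \inf_{q\ge1}q\,\|q\alpha\|>0\},$$
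a Lebesgue null set whose Hausdorff dimension is one by a theorem of Jarník [10]. Einsiedler, Katok and Lindenstrauss [5] showed that the counterexamples form a set of dimension zero.

The situation changes when a logarithmic factor is inserted. By a theorem of Gallagher [9], the inequality
$$\liminf_{q\to+\infty}\, q\,(\log q)^2\,\|q\alpha\|\,\|q\beta\|>0 \tag{1.1}$$
still fails for almost all pairs. However, Moshchevitin [13] showed that some pairs satisfy it, and Bugeaud and Moshchevitin [4] proved that such pairs form a set of full dimension. Both papers use the method of Peres and Schlag [14]. In [4], the dangerous intervals are enlarged to dyadic ones, and the measure of what survives is controlled by an induction over ranges $Q\le q\le Q^3$. A regular Cantor subset is then extracted, and the mass distribution principle is applied to it.

Badziahin [1] later replaced $(\log q)^2$ by $\log q\,\log\log q$, using the generalised Cantor sets of [3] and a detailed study of rational points and lines. Fregoli and Kleinbock [8] gave another proof of his result, based on the space of lattices. These arguments are much longer, and we do not recover their sharper factor.

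The aim of this note is a direct proof of the theorem of [4]. It follows one nested sequence of intervals, and needs no local lemma, no Cantor set and no mass distribution principle. Section 2 contains the statements and the sources of the ideas. Two lemmas are proved in Section 3, and the theorems are deduced in Section 4. Section 5, which is not needed for the rest, treats some variants.

Below, $\dim$ is Hausdorff dimension, $|A|$ is the Lebesgue measure of $A$, and $\mathbf 1_A$ is its indicator function. For $n\ge1$, we put
$$B_n=\{q\in\mathbf Z:\ 2^n\le q<2^{n+1}\}.$$

## 2. Main results

The first statement is Theorem 1 of [4], with an explicit constant.

**Theorem 1.** *Let $\alpha\in\mathbf{Bad}$ and put $\delta=\inf_{q\ge1}q\,\|q\alpha\|$. The set of $\beta\in[0,1]$ such that*
$$\liminf_{q\to+\infty}\, q\,(\log_2 q)^2\,\|q\alpha\|\,\|q\beta\|\ge\frac{\delta}{128}$$
*has Hausdorff dimension one.*

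Our proof of Theorem 1 uses nothing beyond the definition of Hausdorff dimension. As in [4], the planar statement follows from it by Jarník's theorem and the following classical slicing inequality [7, Corollary 7.12].

**Theorem M** (Marstrand). *Let $S\subset\mathbf R^2$, $E\subset\mathbf R$ and $t>0$. If $\dim\{y:(x,y)\in S\}\ge t$ for every $x\in E$, then $\dim S\ge t+\dim E$.*

**Theorem 2.** *The pairs $(\alpha,\beta)$ satisfying (1.1) form a subset of $\mathbf R^2$ of Hausdorff dimension two.*

The dangerous sets and the sum over $q$ that we use are essentially those of [13, 4]. What replaces the rest of their argument is Lemma 1 below, which draws on two known ideas.

The first is to move greedily so as to keep a weighted count of obstacles small. This goes back to Erdős and Selfridge [6], and Miller [12] applied it to forbidden words. The closest work is that of Rosenfeld and Shen [15], who reprove in this way the Peres–Schlag theorem on lacunary sequences. Their weights vary geometrically with the depth of an obstacle. Such weights are too heavy here, because the obstacles met at step $n$ can lie about $n$ levels deeper. We give these obstacles the weight $4n$ instead, and allow the weighted count to grow linearly.

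The second idea is to bound a dimension from below by treating a hypothetical cover as one more family of obstacles. Badziahin, Harrap, Nesharim and Simmons [2, Section 4] do this for potential games. It also underlies Lutz's description of dimension by betting strategies [11].

## 3. Auxiliary results

**Lemma 1.** *Let $A_1,A_2,\dots$ be measurable subsets of $\mathbf R$ such that, for every $n\ge1$,*
$$|A_n\cap I|\le\frac{|I|}{4n}\qquad\text{for every interval $I$ of length $2^{-n}$.}\tag{3.1}$$
*Let $K$ be the set of $\beta\in[0,1]$ such that, for every $n\ge1$, there is a point $x\notin A_n$ with $|x-\beta|\le8^{-n}$. Then $\dim K=1$.*

*Proof.* Suppose that $\dim K<s<1$. Then $K$ can be covered by countably many closed intervals $U_i$, of lengths $2^{-k_i}$ with integers $k_i\ge0$, for which $\sum_i2^{-sk_i}$ is as small as we please. Since $(k+1)2^{-k}=O(2^{-sk})$, we may assume that
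$$\sum_i\,(k_i+1)\,2^{-k_i}<\frac13 .$$
Let $V_i$ be the closed interval with the same centre as $U_i$ and three times its length. Define non-negative functions by
$$F_0=\sum_i\,(k_i+1)\,\mathbf 1_{V_i},\qquad F_n=F_{n-1}+4n\,\mathbf 1_{A_n}\quad(n\ge1),$$
and write $M(F,I)=|I|^{-1}\int_IF$ for the mean of $F$ on $I$.

Put $I_0=[0,1]$, so that $M(F_0,I_0)<1$. Given $I_{n-1}$, let $I_n$ be a closed half of it with $M(F_{n-1},I_n)\le M(F_{n-1},I_{n-1})$. By (3.1), we have $M(F_n,I_n)\le M(F_{n-1},I_{n-1})+1$. Therefore
$$M(F_n,I_n)<n+1\qquad\text{for all } n\ge0.\tag{3.2}$$
Let $\beta$ be the point common to all the $I_n$.

For $n\ge1$, the interval $I_{3n}$ is not contained in $A_n$. Otherwise we would have $F_{3n}\ge4n\ge3n+1$ on $I_{3n}$, contrary to (3.2). Since $I_{3n}$ contains $\beta$ and has length $8^{-n}$, this shows that $\beta\in K$.

Hence $\beta\in U_i$ for some $i$, and so $I_{k_i}\subset V_i$. But then $F_{k_i}\ge k_i+1$ on $I_{k_i}$, which contradicts (3.2). ∎

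The second lemma is the standard estimate for sums of reciprocals.

**Lemma 2.** *With $\alpha$ and $\delta$ as in Theorem 1, we have, for every $n\ge1$,*
$$\sum_{q\in B_n}\frac1{q\,\|q\alpha\|}\le\frac{8n}{\delta}.$$

*Proof.* Put $N=2^{n+1}$. Reduce the points $q\alpha$, $0\le q<N$, modulo one to $[-\frac12,\frac12)$. They are at mutual distance at least $\delta/N$, because $\|h\alpha\|\ge\delta/N$ for $0<h<N$. So the $j$-th point on either side of $0$ is at distance at least $j\delta/N$ from $0$, and
$$\sum_{0<q<N}\frac1{\|q\alpha\|}\le\frac{2N}{\delta}\sum_{0<j<N}\frac1j\le\frac{2N(n+1)}{\delta}\le\frac{4Nn}{\delta}.$$
It remains to note that $q\ge N/2$ for $q\in B_n$. ∎

## 4. Proofs of Theorems 1 and 2

Put $\varepsilon=\delta/128$ and
$$A_n=\bigl\{x\in\mathbf R:\ q\,\|q\alpha\|\,\|qx\|\le\varepsilon/n^2\ \text{ for some } q\in B_n\bigr\}.$$

Let $I$ be an interval of length $2^{-n}$ and let $q\in B_n$. Since $q|I|\ge1$, we can cover $I$ by at most $2q|I|$ intervals of length $1/q$. For $\rho>0$, the condition $\|qx\|\le\rho$ holds on a part of each of them of measure at most $2\rho/q$. Thus
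$$\bigl|\{x\in I:\ \|qx\|\le\rho\}\bigr|\le4\rho\,|I|.\tag{4.1}$$
Together with Lemma 2, this gives
$$\frac{|A_n\cap I|}{|I|}\le\frac{4\varepsilon}{n^2}\sum_{q\in B_n}\frac1{q\,\|q\alpha\|}\le\frac{32\,\varepsilon}{\delta n}=\frac1{4n}.$$
So Lemma 1 applies, and its set $K$ has dimension one.

Let $\beta\in K$ and $q\in B_n$. Choose $x\notin A_n$ with $|x-\beta|\le8^{-n}$. Then
$$q\,\|q\alpha\|\,\|q\beta\|\ \ge\ q\,\|q\alpha\|\,\|qx\|-q^2\,8^{-n}\ >\ \frac{\varepsilon}{n^2}-2^{2-n}.$$
Since $\log_2q\ge n$, we get
$$q\,(\log_2q)^2\,\|q\alpha\|\,\|q\beta\|>\varepsilon-n^2\,2^{2-n},$$
and the right-hand side tends to $\varepsilon$ as $q\to+\infty$. This proves Theorem 1. ∎

For Theorem 2, let $S$ be the set of pairs satisfying (1.1). By Theorem 1, we may apply Theorem M with $E=\mathbf{Bad}$ and $t=1$. Since $\dim\mathbf{Bad}=1$ by [10], we obtain $\dim S=2$. ∎

## 5. Further results

The same argument gives a general criterion, in which arbitrary shifts are allowed.

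**Theorem 3.** *Let $(\eta_q)_{q\ge2}$ be real numbers and $(\rho_q)_{q\ge2}$ be positive numbers. Assume that there is a constant $C$ with $\sum_{q\in B_n}\rho_q\le C/n$ for all $n\ge1$. Then the real numbers $\beta$ such that*
$$\liminf_{q\to+\infty}\,\frac{\|q\beta+\eta_q\|}{\rho_q}>0$$
*form a set of Hausdorff dimension one.*

*Proof.* After adding $q^{-3/2}$ to $\rho_q$ and enlarging $C$, we may assume that $\rho_q\ge q^{-3/2}$. Let $A_n$ be the set of $x$ such that $\|qx+\eta_q\|\le\rho_q/(16C)$ for some $q\in B_n$. The bound (4.1) is unaffected by the shift, so (3.1) holds. For $\beta\in K$ and $q\in B_n$, we obtain
$$\|q\beta+\eta_q\|\ge\frac{\rho_q}{16C}-q\,8^{-n},$$
and $q\,8^{-n}\le8q^{-2}=o(\rho_q)$. ∎

The case $\eta_q=0$ of the next statement contains Theorems 3 and 5 of [4].

**Corollary 1.** *Let $0\le a<1$, and let $(\eta_q)$ be any real sequence. Let either $u_q=\|q\alpha\|$ with $\alpha\in\mathbf{Bad}$, or $u_q=|q|_p/2$, where $|\cdot|_p$ is the $p$-adic absolute value for a prime $p$. Then the real numbers $\beta$ such that*
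$$\liminf_{q\to+\infty}\, q\,(\log q)^{2-a}\,(\log1/u_q)^a\,u_q\,\|q\beta+\eta_q\|>0$$
*form a set of Hausdorff dimension one.*

*Proof.* The implied constants below depend only on $a$ and on $\alpha$ or $p$. In both cases $0<u_q\le1/2$, and for every $t>0$ there are $O(2^nt)$ integers $q\in B_n$ with $u_q\le t$. This follows from the spacing in the proof of Lemma 2 in the first case, and from counting multiples of a power of $p$ in the second.

Group the $q\in B_n$ according to the integer $j\ge1$ for which $2^{-j-1}<u_q\le2^{-j}$. The $j$-th group has $O(2^{n-j})$ elements, so only values $j\ll n$ occur. Hence
$$\sum_{q\in B_n}\frac1{q\,u_q\,(\log1/u_q)^a}\ll\sum_{1\le j\ll n}j^{-a}\ll n^{1-a}.$$
Theorem 3 therefore applies with $1/\rho_q=q\,(\log q)^{2-a}\,(\log1/u_q)^a\,u_q$. ∎
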